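\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hB}{\hspace*{\fill}$\square$}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\dim_{\mathrm{diag}}}
\newcommand{\dw}{\dim^{w}_{\mathrm{diag}}}

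\title{Diagonal dimension of\\ Roe algebras with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a conjecture of C.~Kitsios: the asymptotic dimension of a uniformly locally finite metric space equals the generalised diagonal dimension of the canonical noncommutative Cartan subalgebra in its algebra of finite propagation operators. The same equality holds for the Roe algebra, and more generally for coefficients in any non-zero $C^*$-algebra.

We also examine the centrality axiom which enters the definition of this dimension. For the algebras in the conjecture it can be omitted. For coefficients in the Cuntz algebra $\cO_2$ it cannot: without the axiom the dimension is at most one for spaces with Property~A, and infinite for all other spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Asymptotic dimension was introduced by M.~Gromov \cite{gromov} as a large scale counterpart of covering dimension. J.~Roe attached to a coarse space several $C^*$-algebras of operators of finite propagation, see \cite{roe}. It is natural to ask how the asymptotic dimension of the space can be read off from these algebras.

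Let $X$ be a uniformly locally finite metric space. Winter--Zacharias \cite{wz2} showed that the nuclear dimension of the uniform Roe algebra $C^*_u(X)$ is at most $\asdim X$. Li--Liao--Winter refined the nuclear dimension to an invariant of inclusions, the diagonal dimension, and obtained the equality
\[\dd(\ell^\infty(X)\subseteq C^*_u(X))=\asdim X\]
in \cite[Thm.~7.7]{llw}.

The algebras of index theory act on $\ell^2(X,H)$, where $H$ is a separable infinite-dimensional Hilbert space. These are the closure $C^*_{\mathrm{fp}}(X)$ of the operators of finite propagation, and the Roe algebra $C^*_{\mathrm{Roe}}(X)$ generated by the locally compact ones. Their diagonals $\ell^\infty(X,\IB(H))$ and $\ell^\infty(X,\IK(H))$ are noncommutative Cartan subalgebras \cite{exel,mv}, and the theory of \cite{llw} does not apply to them.

For this situation Kitsios \cite{kit} defined a generalised diagonal dimension $\dd(D\subseteq A;B)$. It uses approximations of $A$ by matrices over an auxiliary $C^*$-algebra $B$ (Definition \ref{def:dim}). He conjectured the first equality of the following theorem \cite[Conj.~F]{kit}, and he proved the inequality $\le$ in that case. An argument for the reverse inequality in the first version of \cite{kit} relied on an estimate which turned out to be false. The second equality is stated as an expectation in the introduction of the same paper.

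Let $X$ be a non-empty uniformly locally finite metric space.
\begin{theorem}[Corollary \ref{cor:conj}]\label{thm:intro1}
We have
\begin{align*}
\dd\big(\ell^\infty(X,\IB(H))\subseteq C^*_{\mathrm{fp}}(X);\ \ell^\infty(\IN,\IB(H))\big)&=\asdim X\,,\\
\dd\big(\ell^\infty(X,\IK(H))\subseteq C^*_{\mathrm{Roe}}(X);\ \ell^\infty(\IN,\IK(H))\big)&=\asdim X\,.
\end{align*}
\end{theorem}

We derive this from a statement about arbitrary coefficients. Let $X$ be a non-empty uniformly locally finite coarse space, and let $E$ be a non-zero $C^*$-algebra. We consider an algebra $D$ of $E$-valued functions on $X$, such as $\ell^\infty(X,E)$ or $\ell^\infty(X)\otimes E$ (Definition \ref{def:coeff}). Together with the partial translations of $X$ it generates a Roe algebra $C^*(X;D)$.

\begin{theorem}[Theorems \ref{thm:lower} and \ref{thm:upper}]\label{thm:intro2}
For every $C^*$-algebra $B$ we have
\[\asdim X\le \dd(D\subseteq C^*(X;D);B)\,.\]
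Equality holds for $B=D$.
\end{theorem}

The definition in \cite{kit} contains one axiom without a counterpart in \cite{llw}. It asks that certain support projections commute with $D$, and we call it the centrality axiom. It was introduced with a view to the lower bound. We write $\dw$ for the invariant obtained by omitting it. Whether the axiom is needed depends on the coefficients.

\begin{theorem}[Corollary \ref{cor:equal} and Theorem \ref{thm:cuntz}]\label{thm:intro3}\mbox{}
\begin{enumerate}
\item Assume that the image of some irreducible representation of $E$ contains a non-zero compact operator. Then Theorem \ref{thm:intro2} also holds for $\dw$. In particular, so does Theorem \ref{thm:intro1}.
\item Let $D=\ell^\infty(X)\otimes\cO_2$. Then $\dw(D\subseteq C^*(X;D);D)$ is at most one if $X$ has Property~A, and it is infinite otherwise.
\end{enumerate}
\end{theorem}

The proof of the lower bound has three steps. We first show that an order zero map which sends matrix units to normalisers splits into blocks, each of which involves a bounded number of points of $X$ (Proposition \ref{prop:blocks}). We then evaluate the approximation block by block on one fixed vector in the fibre over each point. This replaces the operator-valued data by a slowly varying family of scalar functions on the set of blocks. Finally we show that these functions are concentrated on one block of each colour (Proposition \ref{prop:vectors}). Their superlevel sets form the required covering.

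The passage from completely positive approximations to slowly varying vectors is modelled on Ozawa's work on exactness \cite{ozawa}. The upper bound uses the construction of \cite{wz2,llw,kit}, which we repeat for general coefficients. The case of $\cO_2$ combines two known devices. One is the Eilenberg swindle from the proof of Voiculescu's absorption theorem \cite{voi,arv}. The other is the use of two colours built from a positive contraction and its complement, as in \cite{bbstww,bgsw}. Here they are carried out with slowly varying functions on $X$, so that normalisers are preserved.

Section \ref{sec:def} contains the definitions. The lower and upper bounds are shown in Sections \ref{sec:lower} and \ref{sec:upper}, and Section \ref{sec:cuntz} treats the Cuntz algebra. Beyond basic $C^*$-algebra theory, the proofs use only the structure theorem for order zero maps (Theorem \ref{thm:wz}) and, in the last section, the fact that $\cO_2$ is isomorphic to its infinite tensor power.

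\section{Roe algebras with coefficients}\label{sec:def}

This section fixes the terminology for coarse spaces, introduces the algebras $C^*(X;D)$, and recalls the generalised diagonal dimension.

\subsection{Coarse spaces}

A coarse structure on a set $X$ is a collection of subsets of $X\times X$, called entourages. It must contain the diagonal and be stable under subsets, finite unions, inverses and compositions \cite{roe}. For a metric space the entourages are the sets on which the distance is bounded.

For an entourage $U$ and a subset $Y$ of $X$ we set
\[U[Y]:=\{x\in X:(x,y)\in U\text{ for some }y\in Y\}\,,\qquad N(U):=\sup_{x\in X}|U[\{x\}]|\,.\]
The space is uniformly locally finite if $N(U)<\infty$ for all entourages $U$. Unless stated otherwise, $X$ denotes a non-empty uniformly locally finite coarse space.

A \emph{scale} is a symmetric entourage $U$ which contains the diagonal. Two subsets $Y,Y'$ are \emph{$U$-separated} if $(Y\times Y')\cap U=\emptyset$. The \emph{$U$-components} of $Y$ are the connected components of the graph with vertex set $Y$ and edge set $U\cap(Y\times Y)$. A family $(Y_c)_c$ of subsets is \emph{uniformly bounded} if $\bigcup_c Y_c\times Y_c$ is an entourage. In this case the cardinalities of its members are bounded.

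\begin{ddd}\label{def:asdim}
We have $\asdim X\le d$ if for every scale $U$ there are a uniformly bounded covering $(Y_c)_{c\in\Omega}$ of $X$ and a partition $\Omega=\Omega_0\sqcup\dots\sqcup\Omega_d$ with the following property: if $c,c'$ are distinct elements of the same $\Omega_i$, then $Y_c$ and $Y_{c'}$ are $U$-separated.
\end{ddd}

\begin{ddd}\label{def:A}
$X$ has Property~A if for every scale $U$ and every $\delta>0$ there is a family $(f_x)_{x\in X}$ of unit vectors in $\ell^2(X)$ such that:
\begin{enumerate}
\item $\|f_x-f_y\|\le\delta$ for all $(y,x)$ in $U$.
\item The set $\{(z,x):f_x(z)\ne0\}$ is an entourage.
\end{enumerate}
\end{ddd}

For metric spaces this is one of the standard reformulations of Yu's definition \cite{yu}, see \cite[Prop.~3.2]{tu}.

We will need bump functions. Let $U$ be a scale, $m$ a positive integer, and $Y$ a subset of $X$. Let $\rho(x,Y)$ be the least $l\ge0$ with $x\in U^l[Y]$, or $\infty$ if there is none. We set
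\begin{equation}\label{eq:bump}
g_Y(x):=\max\{0,\,1-\rho(x,Y)/m\}\,.
\end{equation}
This function equals $1$ on $Y$ and vanishes outside $U^m[Y]$. It satisfies $|g_Y(x)-g_Y(y)|\le 1/m$ for $(y,x)$ in $U$.

A \emph{partial translation} is an injective map $\sigma$ from a subset of $X$ to $X$ whose graph $\{(\sigma(x),x)\}$ is an entourage. Every scale is a finite disjoint union of such graphs. This follows by greedily colouring the edges of a bipartite graph of bounded degree.

\subsection{Definition of the algebras}

Let $E$ be a non-zero $C^*$-algebra which acts faithfully and non-degenerately on a Hilbert space $H$. We describe an operator $a$ on $\ell^2(X,H)$ by its entries $a_{yx}$ in $\IB(H)$. The algebra $\ell^\infty(X,E)$ acts by diagonal operators.

If the entries of $a$ vanish outside a scale $U$, then we say that $a$ is supported in $U$. In this case the Schur test gives
\begin{equation}\label{eq:schur}
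\|a\|\le N(U)\,\sup_{x,y}\|a_{yx}\|\,.
\end{equation}

\begin{ddd}\label{def:coeff}
A coefficient system with fibre $E$ is a $C^*$-subalgebra $D$ of $\ell^\infty(X,E)$ with the following properties:
\begin{enumerate}
\item $D$ contains the constant functions.
\item For every $b$ in $D$, subset $Y$ of $X$ and map $\tau\colon Y\to X$, the extension by zero of $b\circ\tau$ belongs to $D$.
\end{enumerate}
\end{ddd}

A coefficient system is stable under multiplication by characteristic functions, and hence by $\ell^\infty(X)$.

A partial translation $\sigma$ defines a partial isometry $t_\sigma$ on $\ell^2(X,H)$. Its entries are $1$ on the graph of $\sigma$ and $0$ elsewhere. Conjugation by $t_\sigma$ or by $t_\sigma^*$ maps $D$ into $D$. Hence the operators $t_\sigma b$ with $b$ in $D$ span a $*$-algebra.

\begin{ddd}
The Roe algebra $C^*(X;D)$ is the norm closure of this $*$-algebra.
\end{ddd}

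An approximate unit of $D$ is also one for $C^*(X;D)$, so the inclusion is non-degenerate.

\begin{ex}\label{ex:alg}
For $D=\ell^\infty(X)$ we get the uniform Roe algebra $C^*_u(X)$. Assume that $H$ is separable and infinite-dimensional. Then $D=\ell^\infty(X,\IB(H))$ gives $C^*_{\mathrm{fp}}(X)$, and $D=\ell^\infty(X,\IK(H))$ gives $C^*_{\mathrm{Roe}}(X)$. To see this one decomposes the support of an operator of finite propagation into graphs of partial translations.

The $E$-valued functions with relatively compact range form the coefficient system $\ell^\infty(X)\otimes E$. Its Roe algebra is the minimal tensor product $C^*_u(X)\otimes E$.\hB
\end{ex}

\subsection{Generalised diagonal dimension}

A completely positive map has \emph{order zero} if it sends orthogonal positive elements to orthogonal elements.

Let $\phi\colon R\to R'$ be such a map between $C^*$-algebras, and let $C$ be the $C^*$-algebra generated by its image.

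\begin{theorem}[{Winter--Zacharias \cite[Thm.~3.3]{wz1}}]\label{thm:wz}
There are a positive central element $h$ of the multiplier algebra $M(C)$ and a $*$-homomorphism $\pi\colon R\to M(C)$ such that $\phi(a)=h\pi(a)$ for all $a$ in $R$.
\end{theorem}

It follows that $\phi(a)\phi(b)=h^2\pi(ab)$, and therefore
\begin{equation}\label{eq:oz}
ab=a'b'\quad\Longrightarrow\quad \phi(a)\phi(b)=\phi(a')\phi(b')\,.
\end{equation}

Let $D\subseteq A$ be $C^*$-algebras of operators on a Hilbert space $\cH$, and let $B$ be a further $C^*$-algebra. An element $a$ of $A$ is a \emph{normaliser} of $D$ if $aDa^*\subseteq D$ and $a^*Da\subseteq D$.

Consider a finite direct sum $F$ of matrix algebras. We write $D_F$ for its diagonal and $e_{kl}$ for its standard matrix units. Different summands have disjoint index sets, and the symbol $e_{kl}$ is only used if $k$ and $l$ belong to the same summand.

\begin{ddd}[{\cite[Def.~D]{kit}}]\label{def:dim}
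We have $\dd(D\subseteq A;B)\le d$ if for every finite subset $\cF$ of $A$ and every $\varepsilon>0$ there are a finite-dimensional $C^*$-algebra $F=F_0\oplus\dots\oplus F_d$ and completely positive maps
\[A\xrightarrow{\ \psi\ }F\otimes B\xrightarrow{\ \phi\ }A\]
with the following properties:
\begin{enumerate}
\item\label{c1} $\psi$ is contractive.
\item\label{c2} $\|\phi\psi(a)-a\|<\varepsilon$ for all $a$ in $\cF$.
\item\label{c3} The restrictions $\phi_i$ of $\phi$ to $F_i\otimes B$ are contractive and have order zero.
\item\label{c4} $\psi(D)\subseteq D_F\otimes B$.
\item\label{c5} The sets $\phi(D_{F_i}\otimes B)$ and $\phi(e_{kl}\otimes B)$ consist of normalisers of $D$.
\item\label{c6} (centrality) For every $k$ the projection onto the closed span of $\phi(e_{kk}\otimes B)\cH$ commutes with $D$.
\end{enumerate}
We define $\dw(D\subseteq A;B)$ in the same way, but without Condition \ref{c6}.
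\end{ddd}

We call the index $i$ the colour, and we write $\psi_i$ for the components of $\psi$. Clearly $\dw\le\dd$.

\begin{rem}
In \cite{kit}, Condition \ref{c6} is phrased for the strong limit of $\pi_i(e_{kk}\otimes u_\nu)$. Here $\phi_i=h_i\pi_i$ is as in Theorem \ref{thm:wz}, and $(u_\nu)_\nu$ is an approximate unit of $B$. This limit is the projection onto the closed span of $\pi_i(e_{kk}\otimes B)\cH$. The element $h_i$ has dense range in the essential subspace of the algebra generated by the image of $\phi_i$. Hence the limit coincides with the projection used above.\hB
\end{rem}

\section{From approximations to coverings}\label{sec:lower}

The goal of this section is the lower bound. Let $D$ be a coefficient system with fibre $E$, set $A:=C^*(X;D)$, and let $B$ be any $C^*$-algebra.

\begin{theorem}\label{thm:lower}\mbox{}
\begin{enumerate}
\item\label{l1} We have $\asdim X\le\dd(D\subseteq A;B)$.
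\item\label{l2} If the image of some irreducible representation of $E$ contains a non-zero compact operator, then $\asdim X\le\dw(D\subseteq A;B)$.
\item\label{l3} If $\dw(D\subseteq A;B)$ is finite, then $X$ has Property~A.
\end{enumerate}
\end{theorem}

The proof is given in Subsection \ref{sec:prooflower}. It does not use Conditions \ref{c1} and \ref{c4} of Definition \ref{def:dim}.

\subsection{Monomial operators and order zero maps}

Let $H'$ be a Hilbert space.

\begin{ddd}
An operator on $\ell^2(X,H')$ is monomial if each of its rows and each of its columns contains at most one non-zero entry.
\end{ddd}

Let $\lambda\colon E\to\IB(H')$ be an irreducible representation. The entries of an element of $A$ lie in $E$. Applying $\lambda$ to them defines a $*$-homomorphism
\[\Lambda\colon A\to\IB(\ell^2(X,H'))\,.\]
Indeed, $\Lambda$ is contractive because this can be checked on finite submatrices. It is multiplicative on the dense subalgebra spanned by the operators $t_\sigma b$.

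\begin{lem}\label{lem:mono}\mbox{}
\begin{enumerate}
\item\label{m1} If $a$ is a normaliser of $D$, then $\Lambda(a)$ is monomial.
\item\label{m2} A positive monomial operator is diagonal.
\item\label{m3} Let $V$ be a linear space of monomial operators. Then the set of pairs $(y,x)$ with $a_{yx}\ne0$ for some $a$ in $V$ is the graph of a bijection between two subsets of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
For $b$ in $E$ let $b_y$ in $D$ be the function which is $b$ at $y$ and zero elsewhere. If $a$ is a normaliser, then $a^*b_ya$ is diagonal. For $x\ne x'$ this gives
\[\lambda(a_{yx})^*\,\lambda(E)\,\lambda(a_{yx'})=0\,.\]
Every non-zero vector of $H'$ is cyclic for $\lambda$, so one of the two entries vanishes. The same argument for $a^*$ treats the columns. This shows Assertion \ref{m1}.

If $a$ is positive and $a_{xx}=0$, then the whole column $x$ of $a$ vanishes. Hence $a_{yx}\ne0$ implies $a_{xx}\neq0$. For monomial $a$ this forces $y=x$, which shows Assertion \ref{m2}.

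Assume that $a,a'$ in $V$ satisfy $a_{yx}\ne0$ and $a'_{y'x}\ne0$ with $y\ne y'$. Then $a_{y'x}=a'_{yx}=0$, so $a+a'$ has two non-zero entries in column $x$. This is impossible. Rows are treated in the same way, and Assertion \ref{m3} follows.
\end{proof}

Let $F$ be a finite direct sum of matrix algebras of sizes at most $n$. Let $\theta\colon F\otimes B\to\IB(\ell^2(X,H'))$ be a completely positive map. For a diagonal operator $Q$ we write $Q(x):=Q_{xx}$.

\begin{prop}\label{prop:blocks}
Assume:
\begin{enumerate}
\item $\theta$ has order zero.
\item All operators $\theta(e_{kl}\otimes b)$ are monomial.
\end{enumerate}
Then there is a family $(Q_c)_{c\in\Omega}$ of mutually orthogonal diagonal projections such that:
\begin{enumerate}
\item[(a)] Every $Q_c$ commutes with the image of $\theta$, and $\theta(a)=\sum_cQ_c\theta(a)$ strongly for all $a$.
\item[(b)] For every $c$ there are at most $n$ points $x$ with $Q_c(x)\ne0$.
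\item[(c)] For every $x$, the number of $c$ with $Q_c(x)\ne0$ is at most the number of $k$ with $\theta(e_{kk}\otimes B)_{xx}\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
We abbreviate $\theta_{kl}(b):=\theta(e_{kl}\otimes b)$ and set
\[R_{kl}:=\{(y,x):\theta_{kl}(b)_{yx}\ne0\text{ for some }b\in B\}\,.\]
By Lemma \ref{lem:mono} this is the graph of a partial bijection, and $R_{lk}=R_{kl}^{-1}$. Since $B$ is spanned by positive elements, the same lemma shows that all $\theta_{kk}(b)$ are diagonal. For $j,k,l$ in the same summand, \eqref{eq:oz} gives
\begin{align}
\theta_{kl}(b)^*\,\theta_{kl}(b)&=\theta_{ll}(b)^*\,\theta_{ll}(b)\,,\label{eq:id1}\\
\theta_{jl}(b)\,\theta_{kl}(b)^*&=\theta_{jk}(b)\,\theta_{kk}(b^*)\,.\label{eq:id2}
\end{align}

Let $P_k(x)$ be the projection onto the closed span of $\theta_{kk}(B)_{xx}H'$. For fixed $x$ these projections are mutually orthogonal, again by \eqref{eq:oz}.

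Let $s=\theta_{kl}(b)_{yx}$ be a non-zero entry. It is the only one in its column. Hence \eqref{eq:id1} gives $s^*s=q^*q$ for $q:=\theta_{ll}(b)_{xx}$. The range of $q^*=\theta_{ll}(b^*)_{xx}$ lies in that of $P_l(x)$, and consequently $s=sP_l(x)$. Applying this also to the adjoint, we obtain
\begin{equation}\label{eq:corner}
\theta_{kl}(b)_{yx}=P_k(y)\,\theta_{kl}(b)_{yx}\,P_l(x)\,.
\end{equation}

We now consider the set $S:=\{(k,x):P_k(x)\ne0\}$. We write $(k,y)\sim(l,x)$ if $k,l$ belong to the same summand and $(y,x)\in R_{kl}$. By \eqref{eq:corner}, related pairs belong to $S$. The relation is reflexive on $S$ and symmetric. We claim that it is transitive.

Assume that $(z,y)\in R_{jk}$ and $(y,x)\in R_{kl}$. We choose $b$ such that $s:=\theta_{kl}(b)_{yx}$ is non-zero. By \eqref{eq:id1} we have $\theta_{jl}(b)^*\theta_{jl}(b)=\theta_{kl}(b)^*\theta_{kl}(b)$. Hence column $x$ of $\theta_{jl}(b)$ has a non-zero entry $t=\theta_{jl}(b)_{z'x}$, and $t^*t=s^*s$.

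The entry of the left side of \eqref{eq:id2} at $(z',y)$ is $ts^*$. It does not vanish, because $(ts^*)^*(ts^*)=(ss^*)^2$. The entries of the right side vanish outside $R_{jk}$. So $(z',y)\in R_{jk}$, and therefore $z'=z$. Thus $(z,x)\in R_{jl}$, which proves the claim.

Let $\Omega$ be the set of equivalence classes. For $c$ in $\Omega$ we define a diagonal projection by
\[Q_c(x):=\sum_{k:\,(k,x)\in c}P_k(x)\,.\]
These projections are mutually orthogonal, and (c) is clear. A class involves only indices from one summand. It contains at most one pair for each index $k$, since $R_{kk}$ lies in the diagonal. This gives (b).

By \eqref{eq:corner}, every $\theta_{kl}(b)$ preserves the range of each $Q_c$ and annihilates the orthogonal complement of the sum of these ranges. Since the image of $\theta$ is closed under adjoints, (a) follows.
\end{proof}

\subsection{Slowly varying vectors}

We now extract scalar functions from an approximation. To this end we fix a vector in a representation of the fibre.

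\begin{ddd}
A test triple $(\lambda,\xi,p)$ consists of an irreducible representation $\lambda\colon E\to\IB(H')$, a unit vector $\xi$ in $H'$, and a positive element $p$ of $E$ with $\lambda(p)\xi=\xi$. It is sharp if $\lambda(p)$ is the projection onto $\IC\xi$.
\end{ddd}

\begin{rem}\label{rem:triple}
Test triples always exist. We take a positive $p$ of norm one, a pure state with value one on $p$, and the GNS representation of this state.

If the image of an irreducible representation contains a non-zero compact operator, then it contains all compact operators. In this case a positive lift of a rank one projection yields a sharp test triple.\hB
\end{rem}

We fix a test triple and regard $p$ as a constant function in $D$. Let $U$ be a scale. We choose a finite set $\Sigma$ of partial translations which contains the identity of $X$ and whose graphs cover $U$. Then we set
\[\cF_U:=\{t_\sigma p:\sigma\in\Sigma\}\,.\]
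Let $F=F_0\oplus\dots\oplus F_d$, $\psi$ and $\phi$ satisfy Conditions \ref{c2}, \ref{c3} and \ref{c5} of Definition \ref{def:dim} for $\cF_U$ and some $\varepsilon$ in $(0,1)$. Let $n$ be the largest size of a matrix summand of $F$.

\begin{prop}\label{prop:vectors}
There are a set $\Omega=\Omega_0\sqcup\dots\sqcup\Omega_d$ and non-negative vectors $f_x$ in $\ell^2(\Omega)$, for $x$ in $X$, with the following properties:
\begin{enumerate}
\item\label{v1} $1-\varepsilon\le\|f_x\|^2\le1+\varepsilon$ for all $x$ in $X$.
\item\label{v2} $\langle f_x,f_y\rangle\ge1-\varepsilon$ for all $(y,x)$ in $U$.
\item\label{v3} For every $c$ in $\Omega$ there are at most $n$ points $x$ with $f_x(c)\ne0$.
\item\label{v4} Assume that Condition \ref{c6} holds or that the test triple is sharp. Then for all $x$ and $i$ there is a subset $\Gamma$ of $\Omega_i$ with at most one element such that
\[\sum_{c\in\Omega_i\setminus\Gamma}f_x(c)^2\le\varepsilon\,.\]
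\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:mono} the maps $\Lambda\phi_i$ satisfy the assumptions of Proposition \ref{prop:blocks}. Let $(Q_c)_{c\in\Omega_i}$ be the resulting projections. For $c$ in $\Omega_i$ we define completely positive maps on $A$ by
\[\Phi_i:=\Lambda\phi_i\psi_i\,,\qquad \Phi_c(a):=Q_c\Phi_i(a)Q_c\,.\]
Then $\sum_{c\in\Omega}\Phi_c(a)=\Lambda\phi\psi(a)$ strongly. We put $\xi_x:=\delta_x\otimes\xi$ and define
\[f_x(c):=\langle\Phi_c(p)\xi_x,\xi_x\rangle^{1/2}\,.\]
Since $p\in\cF_U$ and $\Lambda(p)\xi_x=\xi_x$, we get Assertion \ref{v1}. Assertion \ref{v3} follows from Proposition \ref{prop:blocks}(b).

Let $(y,x)$ be in $U$, and choose $\sigma$ in $\Sigma$ with $\sigma(x)=y$. The contraction $t_\sigma$ commutes with $p$. Hence the matrix
\[\begin{pmatrix}p&t_\sigma p\\ (t_\sigma p)^*&p\end{pmatrix}\]
over $A$ is positive. Applying $\Phi_c$ gives $|\langle\Phi_c(t_\sigma p)\xi_x,\xi_y\rangle|\le f_x(c)f_y(c)$. Since $\Lambda(t_\sigma p)\xi_x=\xi_y$, we conclude that
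\[1-\varepsilon\le|\langle\Lambda\phi\psi(t_\sigma p)\xi_x,\xi_y\rangle|\le\sum_{c\in\Omega}f_x(c)f_y(c)\,.\]
This is Assertion \ref{v2}.

For Assertion \ref{v4} we fix $x$ and $i$, and we treat the two cases separately.

\emph{Case 1: Condition \ref{c6} holds.} Let $k\ne l$ be indices of $F_i$. The two projections which Condition \ref{c6} attaches to $k$ and $l$ are orthogonal by \eqref{eq:oz}, and they commute with $D$. Hence
\[\phi(e_{kk}\otimes B)\,D\,\phi(e_{ll}\otimes B)=0\,.\]
We apply $\Lambda$, after which all three factors are diagonal, and take the entry at $(x,x)$. This gives
\[\Lambda\phi(e_{kk}\otimes B)_{xx}\ \lambda(E)\ \Lambda\phi(e_{ll}\otimes B)_{xx}=0\,.\]
By irreducibility one of the outer factors vanishes. Proposition \ref{prop:blocks}(c) now shows that $Q_c(x)\ne0$ for at most one $c$ in $\Omega_i$. For all other $c$ in $\Omega_i$ we have $f_x(c)=0$.

\emph{Case 2: The test triple is sharp.} The positive operator $T:=\Phi_i(p)_{xx}$ commutes with the mutually orthogonal projections $Q_c(x)$ for $c$ in $\Omega_i$. It satisfies
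\begin{equation}\label{eq:rankone}
T\le(\Lambda\phi\psi(p))_{xx}\le\lambda(p)+\varepsilon\,.
\end{equation}
Let $\Gamma$ be the set of $c$ in $\Omega_i$ with $\|Q_c(x)T\|>\varepsilon$.

Assume that $\Gamma$ contains two elements. In the range of each of the two projections we choose a unit vector $\eta$ with $\langle T\eta,\eta\rangle>\varepsilon$. The mixed terms vanish, so the same inequality holds for all unit vectors in their two-dimensional span. One of these is orthogonal to $\xi$, and this contradicts \eqref{eq:rankone}. Hence $|\Gamma|\le1$. Finally,
\[\sum_{c\in\Omega_i\setminus\Gamma}f_x(c)^2=\sum_{c\in\Omega_i\setminus\Gamma}\langle TQ_c(x)\xi,Q_c(x)\xi\rangle\le\varepsilon\sum_{c\in\Omega_i}\|Q_c(x)\xi\|^2\le\varepsilon\,.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:prooflower}

We show Assertions \ref{l1} and \ref{l2} together. Assume that the dimension in question is at most $d$. By Remark \ref{rem:triple} we can choose a test triple, and for Assertion \ref{l2} we choose it sharp.

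Let $U$ be a scale. We fix
\[0<\varepsilon<\frac1{10d+11}\]
and apply Proposition \ref{prop:vectors} to an approximation for $\cF_U$ and $\varepsilon$. In both cases all four assertions of that proposition are available. The first two imply
\begin{equation}\label{eq:var}
\|f_x-f_y\|\le2\sqrt\varepsilon\quad\text{for all $(y,x)$ in $U$}\,.
\end{equation}
For $c$ in $\Omega$ we define
\[Y_c:=\{x\in X:f_x(c)>3\sqrt\varepsilon\}\,.\]

These sets cover $X$. Indeed, assume that $x$ lies in none of them. By Proposition \ref{prop:vectors}.\ref{v4}, every colour then contributes at most $9\varepsilon+\varepsilon$ to $\|f_x\|^2$. This gives $\|f_x\|^2\le10(d+1)\varepsilon<1-\varepsilon$, which is impossible.

Let $c,c'$ be in $\Omega_i$. Assume that $x\in Y_c$, $y\in Y_{c'}$ and $(y,x)\in U$. By \eqref{eq:var} we have $f_y(c)^2>\varepsilon$, and we also have $f_y(c')^2>\varepsilon$. Proposition \ref{prop:vectors}.\ref{v4} implies $c=c'$. So sets with distinct indices of the same colour are $U$-separated.

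Each $Y_c$ has at most $n$ points. We replace it by its $U$-components, which keep the colour of $c$. Each such component $Y$ satisfies $Y\times Y\subseteq U^n$. We have thus obtained a covering as in Definition \ref{def:asdim}, and $\asdim X\le d$.

We now show Assertion \ref{l3}. We apply Proposition \ref{prop:vectors} for a given scale $U$ and an arbitrary $\varepsilon$ in $(0,1)$. Set $S_c:=\{x:f_x(c)\ne0\}$. We choose a point in every $U$-component of every $S_c$. For $x$ in $S_c$ let $z(c,x)$ be the chosen point of its component. We define unit vectors in $\ell^2(X)$ by
\[f'_x(z):=\|f_x\|^{-1}\Big(\sum_{c:\ x\in S_c,\ z(c,x)=z}f_x(c)^2\Big)^{1/2}\,.\]
The vector $f'_x$ is supported in $U^n[\{x\}]$.

Let $(y,x)$ be in $U$. Then $z(c,x)=z(c,y)$ whenever both points lie in $S_c$. The Cauchy--Schwarz inequality therefore gives
\[\langle f'_x,f'_y\rangle\ge\frac{\langle f_x,f_y\rangle}{\|f_x\|\,\|f_y\|}\ge\frac{1-\varepsilon}{1+\varepsilon}\,.\]
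Hence $\|f'_x-f'_y\|\le2\sqrt\varepsilon$, and $X$ has Property~A.\qed

\section{From coverings to approximations}\label{sec:upper}

In this section we prove the upper bound and deduce the conjecture. The construction follows \cite{wz2,llw,kit}. We isolate its basic step since it is used again in Section \ref{sec:cuntz}. As before, $D$ is a coefficient system with fibre $E$, and $A:=C^*(X;D)$.

\subsection{Block truncations}

Let $(W_c)_c$ be a uniformly bounded family of pairwise disjoint subsets of $X$.

\begin{lem}\label{lem:trunc}
There are a finite-dimensional $C^*$-algebra $F$, a $*$-homomorphism $\alpha\colon F\otimes D\to A$ and a completely positive contraction $\beta\colon A\to F\otimes D$ such that:
\begin{enumerate}
\item $\alpha\beta(a)_{yx}$ equals $a_{yx}$ if $x$ and $y$ lie in the same member of the family, and it vanishes otherwise.
\item $\beta(D)\subseteq D_F\otimes D$.
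\item The sets $\alpha(e_{kl}\otimes D)$ consist of normalisers of $D$.
\item The sets $\alpha(e_{kk}\otimes D)$ are ideals of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n\ge1$ bound the cardinalities of the members, and enumerate each member. For $1\le r\le n$ let $Z_r$ be the set of first points of the members with exactly $r$ elements. For $1\le k\le r$ let $\sigma^r_k\colon Z_r\to X$ send the first point of a member to its $k$'th point.

These maps are partial translations with pairwise disjoint images. We write $t^r_k$ for the associated partial isometries. Then $(t^r_k)^*t^{r'}_l$ is the characteristic function of $Z_r$ if $(r,k)=(r',l)$, and it is zero otherwise. We set $F:=\bigoplus_{r=1}^nM_r(\IC)$. It follows that
\[\alpha(e^r_{kl}\otimes b):=t^r_k\,b\,(t^r_l)^*\]
defines a $*$-homomorphism. The displayed operators normalise $D$. The set $\alpha(e^r_{kk}\otimes D)$ is the ideal of those functions in $D$ which vanish outside the image of $\sigma^r_k$.

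We define $\beta(a):=\sum_{r,k,l}e^r_{kl}\otimes\beta^r_{kl}(a)$, where
\[\beta^r_{kl}(a)(z):=\begin{cases}a_{\sigma^r_k(z),\,\sigma^r_l(z)}&z\in Z_r\,,\\0&z\notin Z_r\,.\end{cases}\]
For $a=t_\sigma b$ this function belongs to $D$ by Definition \ref{def:coeff}. By continuity the same holds for all $a$ in $A$. At every point $z$ the matrix $(\beta^r_{kl}(a)(z))_{k,l}$ is zero or a compression of $a$. Hence $\beta$ is a completely positive contraction. The first two assertions follow directly from the formulas.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
We have $\dd(D\subseteq A;D)\le\asdim X$.
\end{theorem}

\begin{proof}
Assume that $\asdim X\le d$, and let $\cF$ and $\varepsilon$ be given. The maps constructed below satisfy $\|\phi\psi\|\le d+1$. By density we may therefore assume that all elements of $\cF$ are supported in one scale $U$.

Let $m$ be a positive integer. We choose a covering $(Y_c)_{c\in\Omega}$ as in Definition \ref{def:asdim} for the scale $U^{2m+1}$. For each $i$ the sets $W_c:=U^m[Y_c]$ with $c$ in $\Omega_i$ are uniformly bounded and pairwise $U$-separated. Let $F_i$, $\alpha_i$ and $\beta_i$ be given by Lemma \ref{lem:trunc} for this family.

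Let $g_i$ be the bump function \eqref{eq:bump} of $\bigcup_{c\in\Omega_i}Y_c$. The vector $g(x):=(g_i(x))_i$ in $\IR^{d+1}$ has norm at least one. We set $f(x):=g(x)/\|g(x)\|$ and denote the components of $f$ by $f_i$. Since the projection onto the unit ball is $1$-Lipschitz, we have
\[\|f(x)-f(y)\|\le\frac{\sqrt{d+1}}m\quad\text{for all $(y,x)$ in $U$}\,.\]

We define $\phi_i:=\alpha_i$ and $\psi_i(a):=\beta_i(f_iaf_i)$. Lemma \ref{lem:trunc} gives all conditions of Definition \ref{def:dim} except Condition \ref{c2}. For Condition \ref{c6} we use that the essential subspace of an ideal of $D$ is invariant under $D$.

Assume that $(y,x)\in U$ and $f_i(x)f_i(y)\ne0$. Then $x$ and $y$ lie in the same $W_c$ with $c$ in $\Omega_i$. For $a$ in $\cF$ we therefore have
\[\phi\psi(a)_{yx}=\langle f(y),f(x)\rangle\,a_{yx}\,.\]
By \eqref{eq:schur} we get
\[\|\phi\psi(a)-a\|\le N(U)\,\frac{d+1}{2m^2}\,\|a\|\,.\]
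For large $m$ this is less than $\varepsilon$.
\end{proof}

We combine this with Theorem \ref{thm:lower}.

\begin{kor}\label{cor:equal}
We have $\dd(D\subseteq A;D)=\asdim X$. If the image of some irreducible representation of $E$ contains a non-zero compact operator, then also $\dw(D\subseteq A;D)=\asdim X$.
\end{kor}

Let $X$ be a non-empty uniformly locally finite metric space, and let $H$ be separable and infinite-dimensional. Let $(E,A)$ be one of the pairs $(\IB(H),C^*_{\mathrm{fp}}(X))$ and $(\IK(H),C^*_{\mathrm{Roe}}(X))$.

\begin{kor}\label{cor:conj}
For $D:=\ell^\infty(X,E)$ and $B:=\ell^\infty(\IN,E)$ we have
\[\dw(D\subseteq A;B)=\dd(D\subseteq A;B)=\asdim X\,.\]
\end{kor}

\begin{proof}
By Example \ref{ex:alg} we have $A=C^*(X;D)$. The identity representation of $E$ is irreducible and its image contains $\IK(H)$. So Theorem \ref{thm:lower}.\ref{l2} gives the lower bound.

Since $X$ is countable, $D$ is isomorphic to a direct summand of $B$. In the approximations of Theorem \ref{thm:upper} we compose $\psi$ with the inclusion of this summand and $\phi$ with the projection onto it. This preserves all six conditions and gives the upper bound.
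\end{proof}

\section{Coefficients in the Cuntz algebra}\label{sec:cuntz}

In this section we show that the assumption on the fibre in Theorem \ref{thm:lower}.\ref{l2} cannot be dropped. If the fibre contains approximately central copies of $\cO_2$, then an Eilenberg swindle in these copies reduces any finite number of colours to two.

\subsection{Statement of the theorem}

The Cuntz algebra $\cO_2$ is generated by two isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$. For every $n\ge1$ it contains $n$ isometries whose range projections add up to one. In particular $M_n(\cO_2)\cong\cO_2$. We will use that $\cO_2$ is isomorphic to the infinite tensor product $\cO_2\otimes\cO_2\otimes\cdots$, see \cite[Ch.~5]{rordam}.

We set $D:=\ell^\infty(X)\otimes\cO_2$ and $A:=C^*(X;D)=C^*_u(X)\otimes\cO_2$.

\begin{theorem}\label{thm:cuntz}
The following assertions are equivalent:
\begin{enumerate}
\item\label{o1} $X$ has Property~A.
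\item\label{o2} $\dw(D\subseteq A;D)\le1$.
\item\label{o3} $\dw(D\subseteq A;B)$ is finite for some $C^*$-algebra $B$.
\end{enumerate}
\end{theorem}

\begin{ex}
Finitely generated amenable groups have Property~A \cite{yu}. For $X=\IZ^n$ we thus have $\dw(D\subseteq A;D)\le1$, while $\dd(D\subseteq A;D)=n$ by Corollary \ref{cor:equal}. The amenable group $\IZ\wr\IZ$ contains $\IZ^n$ for every $n$. For this group the first invariant is at most one and the second is infinite.\hB
\end{ex}

\subsection{An Eilenberg swindle}

For a finite-dimensional Hilbert space $P$ we consider the Hilbert $\cO_2$-module $\hat P:=P\otimes\cO_2$. Operators between such modules are matrices over $\cO_2$. The isometries $s_1,s_2$ act on $\hat P$ by left multiplication and commute with the operators coming from $P$.

For an isometry $W\colon\hat P\to\hat Q$ we define the row
\[Z(W):=\big(\,Ws_1\ ,\ \ Ws_2W^*+1-WW^*\,\big)\colon\hat P\oplus\hat Q\to\hat Q\,.\]

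Let $W,W'\colon\hat P\to\hat Q$ be isometries. Let $a$ and $b$ be selfadjoint operators on $P$ and $Q$, respectively.

\begin{lem}\label{lem:swindle}\mbox{}
\begin{enumerate}
\item $Z(W)$ is unitary.
\item $\|bZ(W)-Z(W)(a\oplus b)\|\le5\|bW-Wa\|$.
\item $\|Z(W)-Z(W')\|\le5\|W-W'\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Both entries of $Z(W)$ are isometries. Their range projections are $Ws_1s_1^*W^*$ and $Ws_2s_2^*W^*+1-WW^*$, and these add up to one. This shows the first assertion.

Set $\Delta:=bW-Wa$. Then $bWs_1-Ws_1a=\Delta s_1$. For $s$ in $\{1,s_2\}$ we have
\[[b,WsW^*]=\Delta sW^*-Ws\Delta^*\,.\]
Adding the norms of these terms gives the second assertion. The third follows from the triangle inequality, since $W$ occurs five times in the formula for $Z(W)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cuntz}}

Assertion \ref{o2} clearly implies Assertion \ref{o3}. The latter implies Assertion \ref{o1} by Theorem \ref{thm:lower}.\ref{l3}. We now assume that $X$ has Property~A and show Assertion \ref{o2}.

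Let $\cF$ and $\varepsilon$ be given. We write the fibre $\cO_2$ as an infinite tensor power. The maps constructed below satisfy $\|\phi\psi\|\le2$. By density we may therefore assume that the elements of $\cF$ are supported in a scale $U$ and belong to $C^*_u(X)\otimes E'$, where $E'$ is the product of finitely many tensor factors.

A state on the remaining factors defines a conditional expectation $\mathbb{E}\colon A\to C^*_u(X)\otimes E'$ with $\mathbb{E}(D)\subseteq D$. Let $E''$ be one of the remaining factors. We fix a positive integer $M$, to be chosen large, and set $m:=M^2$.

\emph{Step 1: A covering with finitely many colours.} Let $(f_x)_x$ be as in Definition \ref{def:A} for $U$ and $\delta=1/m$. For $z$ in $X$ we set
\[Y_z:=\{x:f_x(z)\ne0\}\,,\qquad W_z:=U^m[Y_z]\,.\]
The family $(W_z)_z$ is uniformly bounded. The pairs $(z,z')$ for which $W_z$ and $W_{z'}$ are not $U$-separated form an entourage, so they define a graph of bounded degree. Hence there is a finite partition $X=\bigsqcup_{j\in J}\Omega_j$ such that the sets $W_z$ with $z$ in $\Omega_j$ are pairwise $U$-separated. Let $F'_j$, $\alpha_j$ and $\beta_j$ be given by Lemma \ref{lem:trunc} for this family.

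Let $g_j$ be the bump function \eqref{eq:bump} of $\bigcup_{z\in\Omega_j}Y_z$. We define $\eta(x)$ in $\IC^J$ by $\eta_j(x):=\sum_{z\in\Omega_j}f_x(z)$. Then $g_j(x)=1$ whenever $\eta_j(x)\ne0$.

For $(y,x)$ in $U$ the union of the supports of $f_x$ and $f_y$ meets each $\Omega_j$ in at most one point. Hence the $\eta(x)$ are unit vectors, and
\begin{equation}\label{eq:slow}
\|\eta(x)-\eta(y)\|\le\frac1m\,,\quad|g_j(x)-g_j(y)|\le\frac1m\quad\text{for all $(y,x)$ in $U$}\,.
\end{equation}

\emph{Step 2: Two families of isometries.} Let $K:=\IC^{M+1}$ with basis $\delta_0,\dots,\delta_M$. We define operators $\kappa$ and $w$ on $K$ by
\[\kappa\delta_l:=\frac lM\,\delta_l\,,\qquad w\delta_l:=\delta_{M-l}\,.\]
Then $w$ is unitary and $\kappa+w\kappa w^*=1$. On $L:=\IC^J\otimes K$ we consider the diagonal matrices
\[r(x):=\diag(g_j(x))_{j\in J}\otimes\kappa^{1/2}\,,\qquad h(x):=r(x)^2\,.\]
The isometry $S(x)\colon K\to L$, $\zeta\mapsto\eta(x)\otimes\zeta$, satisfies $h(x)S(x)=S(x)\kappa$.

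Let $\gamma\colon[0,1]\to K$ be the curve of unit vectors which moves on $[l/M,(l+1)/M]$ from $\delta_l$ to $\delta_{l+1}$ along a quarter circle at constant speed. It is $2M$-Lipschitz and satisfies $\|\kappa\gamma(s)-s\gamma(s)\|\le1/M$.

We define an isometry $T_0(x)\colon L\to K\otimes L$ as follows. A standard basis vector $\omega$ with $h(x)\omega=s\omega$ is sent to $\gamma(s)\otimes\omega$. We choose an isometry $\iota\colon\hat L\to\cO_2$ which does not depend on $x$, and we set
\[T(x):=(1_K\otimes\iota)\,T_0(x)\colon\hat L\to\hat K\,.\]
This is an isometry with $\|\kappa T(x)-T(x)h(x)\|\le1/M$.

For $(y,x)$ in $U$ we have $\|h(x)-h(y)\|\le2/m$ by \eqref{eq:slow}. Consequently,
\[\|S(x)-S(y)\|\le\frac1{M^2}\,,\qquad\|T(x)-T(y)\|\le\frac4M\,.\]

\emph{Step 3: The swindle.} Let $\tau\colon\hat K\oplus\hat L\to\hat L\oplus\hat K$ be the flip. We define
\[u(x):=Z(T(x))\,\tau\,Z(S(x))^*\colon\hat L\to\hat K\,.\]
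By Lemma \ref{lem:swindle} this operator is unitary, and for $(y,x)$ in $U$ we have
\[\|u(x)h(x)u(x)^*-\kappa\|\le\frac5M\,,\qquad\|u(x)-u(y)\|\le\frac{25}M\,.\]
We set $G(y,x):=u(y)r(y)r(x)u(x)^*$. Since $\|r(x)-r(y)\|\le1/M$ for these pairs, we obtain
\begin{equation}\label{eq:G}
\|G(y,x)-\kappa\|\le\frac{31}M\quad\text{for all $(y,x)$ in $U$}\,.
\end{equation}
Note that this bound does not depend on the number of elements of $J$.

\emph{Step 4: The approximation.} We identify $E''$ with the algebra $M_{M+1}(\cO_2)$ of operators on $\hat K$. Since $\hat L=\hat K^J$, the unitary $u(x)$ is a row $(v_j(x))_{j\in J}$ of isometries in $E''$ with mutually orthogonal ranges.

The operator $u(x)$ depends continuously on the pair $(\eta(x),(g_j(x))_j)$, which varies in a compact set. Hence the functions $v_j$ have relatively compact range and belong to $D$. The functions $r_j:=g_j\kappa^{1/2}$ and the constant function $w$ also belong to $D$.

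We set $F_0:=F_1:=\bigoplus_{j\in J}F'_j$. For $i$ in $\{0,1\}$ we define
\[\psi_i(a):=\big(\beta_j(r_j\,\mathbb{E}(a)\,r_j)\big)_{j\in J}\,,\qquad
\phi_i\big((b_j)_{j\in J}\big):=\sum_{j\in J}w^iv_j\,\alpha_j(b_j)\,v_j^*w^{-i}\,.\]
The map $\psi$ is a completely positive contraction. Each $\phi_i$ is a $*$-homomorphism, because $v_j^*v_{j'}$ is one for $j=j'$ and zero otherwise. Conditions \ref{c4} and \ref{c5} follow from Lemma \ref{lem:trunc}, since $\mathbb{E}$ preserves $D$ and $r_j$, $v_j$, $w$ lie in $D$.

It remains to verify Condition \ref{c2}. Let $a$ be in $\cF$. Its entries commute with $E''$. If $(y,x)\in U$ and $g_j(x)g_j(y)\ne0$, then $x$ and $y$ lie in the same $W_z$ with $z$ in $\Omega_j$. Hence $\phi\psi(a)$ is supported in $U$, and for $(y,x)$ in $U$ we have
\[\phi\psi(a)_{yx}=a_{yx}\,\big(G(y,x)+wG(y,x)w^*\big)\,.\]
We now use \eqref{eq:G}, the relation $\kappa+w\kappa w^*=1$ and \eqref{eq:schur}. They give
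\[\|\phi\psi(a)-a\|\le\frac{62\,N(U)}M\,\|a\|\,.\]
For large $M$ this is less than $\varepsilon$.\qed

\end{document}
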